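\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\K}{{\cal K}}
\newcommand{\N}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\hM}{\hat h^{(M)}}
\newcommand{\hT}{\hat h^{(T)}}
\newcommand{\Li}{\Lambda^{-1}}
\begin{document}

\title{Metric reconstruction local in time and radius in the
Teukolsky formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the reconstruction of sourced metric perturbations of a
Kerr black hole. After the Teukolsky equation has been solved, the
existing schemes still integrate fields in time or along radial null
rays. We show that both steps can be avoided, for any spin and any
conserved source, which extends the result of Jhingan and Tanaka for
the Schwarzschild background. We give an explicit formula for the
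metric in terms of $\psi_0$ and $\psi_4$. It is a polynomial in the
frequency, covers the static modes, and inverts only an operator that
is diagonal in spin-weighted spherical harmonics. We prove that, off
the spheres of constant $t$ and $r$ which meet the source, this
formula is complete up to gauge and a shift of mass and angular
momentum, and we construct the terms to be added on those spheres. We
also obtain a scheme with two Hertz potentials, whose sources and
corrector tensor are confined to the same spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The self-force on a small body orbiting a black hole, and the source
of the second order perturbation, are both built from the first order
metric perturbation. The equations that can be solved efficiently,
however, are those for a few master variables. The usefulness of a
master variable therefore depends on how much work is left in
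recovering the metric from it.

For the Schwarzschild background this question was studied by Jhingan
and Tanaka~\cite{JT}. They wrote the metric for each multipole
$\ell\geq2$ as
\begin{equation}\label{scheme}
 h=\hM(\psi)+\hT(T),
\end{equation}
where $\psi$ stands for the master variables and $T$ for the source.
They showed that, with the variables now named after
Moncrief~\cite{Moncrief} and Cunningham, Price and
Moncrief~\cite{CPM}, both terms are differential operators in $t$ and
$r$. In particular, the frequency $\omega$ occurs in no denominator.
For an orbiting particle, $\hT$ is then confined to the sphere
$r=r_p(t)$, and does not fill the range of radii covered by the
orbit. Everywhere else the metric follows from the master variables
at the same $t$ and $r$. Formulas of this kind have become
standard~\cite{MP,HE,LS}. Jhingan and Tanaka also found that the
property is easily lost. It fails for the even parity variable which
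obeys the Regge-Wheeler equation (see also~\cite{Poisson}).

For a rotating black hole the master variables are the Weyl scalars
$\psi_0$ and $\psi_4$~\cite{Teukolsky}, and to our knowledge no scheme
with this property has been given. The available methods are of three
types. The first uses a Hertz potential in vacuum
regions~\cite{Chrza,KC,Wald78}. The potential is found from a fourth
order equation, by radial or time integration, or mode by mode through
division by an $\omega$-dependent Starobinsky
constant~\cite{LW,Ori,BG,BGL}. (Another expression for the vacuum
Fourier modes was given recently in~\cite{Mei}.) The second type
admits general sources by integrating transport equations along a
principal null direction. It includes the corrector tensor of Green,
Hollands and Zimmerman~\cite{GHZ,HT} and the recent hierarchies of Li
and Yunes~\cite{LY} and of Lam, Li and Yunes~\cite{LLY}. Here the
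source contributes along the whole null ray. The third type, which is
the closest to the present work, rests on an identity of Aksteiner,
Andersson and B\"ackdahl (AAB)~\cite{AAB}, developed into a sourced
scheme by Wardell, Kavanagh and Dolan~\cite{WKD}. It is local, but it
yields $\partial_t h$ instead of $h$. Hence $\omega$ divides both
terms of Eq.~(\ref{scheme}), and current calculations treat the static
modes by a separate method~\cite{Leather,CDW}.

In this paper we show that Kerr perturbations admit a reconstruction
which is differential in $t$ and $r$. At $\omega=0$ the equation for
the Hertz potential is solved by an inversion on the round sphere. We
apply this static inversion at all frequencies. The resulting metric
is wrong, but in vacuum the errors in $\psi_0$, $\psi_4$ and the
Einstein tensor are all explicit time derivatives. When they are
inserted in the AAB identity, the factor $\omega$ cancels. This gives
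$\hM$ in closed form, Eq.~(\ref{hM}). The corresponding cancellation
in the source terms is not manifest, and we prove it from the
structure of the constraints on the surfaces of constant $r$. The only
integrations left are quadratures for four functions of $(t,r)$, which
play the role of the $\ell=0,1$ modes. Away from the source they
reduce to the constants $\delta M$, $\delta J$ and a gauge
transformation.

Section~\ref{main} derives the reconstruction formula, with the
complete result stated in Eq.~(\ref{result}). In Sec.~\ref{hertz} we
take its adjoint, and obtain a scheme in which two Hertz potentials
serve as the master variables. Section~\ref{discussion} contains a
summary and the limitations of the method.

\section{Improved reconstruction formula}\label{main}

We work in the exterior $r>r_+$ of a Kerr black hole with $M>0$ and
$|a|\leq M$, in Boyer-Lindquist coordinates with signature
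$(-+++)$. We set
\begin{equation}
 \zeta=r-ia\cos\theta,\quad \Sigma=\zeta\bar\zeta,\quad
 \Delta=r^2-2Mr+a^2,
\end{equation}
and use the Kinnersley tetrad
\begin{align}
 l&=D\equiv\partial_r+\Delta^{-1}
     [(r^2+a^2)\partial_t+a\partial_\varphi],\nonumber\\
 n&=(2\Sigma)^{-1}[(r^2+a^2)\partial_t+a\partial_\varphi
     -\Delta\partial_r],\nonumber\\
 m&=(\sqrt2\,\bar\zeta)^{-1}
   [ia\sin\theta\,\partial_t+\partial_\theta
   +i\csc\theta\,\partial_\varphi].
\end{align}
Fields are defined on ${\cal U}\times S^2$, where ${\cal U}$ is any
simply connected open set in the $(t,r)$ plane. No condition is
imposed at the horizon or at infinity. We write $\oint$ for
$\int\sqrt{-g}\,d\theta\,d\varphi$.

We call an operator {\em shell-local} if it is a finite sum
\begin{equation}\label{local}
 P=\sum_{j,k\geq0}P_{jk}(r)\,\partial_t^j\partial_r^k ,
\end{equation}
where the $P_{jk}(r)$ are pseudodifferential operators on the sphere,
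smooth in $r$ and independent of $t$. The coefficients that we need
are composed of angular differential operators, inverses of elliptic
ones, and integrals over the sphere. A function of $(t,r)$ is regarded
as a field constant on each sphere. Shell-local operators are closed
under products and adjoints, extend to distributions, and do not
enlarge supports in the $(t,r)$ plane. They commute with $\partial_t$,
and the operator equation $\partial_tP=0$ implies $P=0$.

Let $\E$ be the linearized Einstein operator and
$(\K\xi)_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)}$. We absorb $8\pi$ in the
source, so that $\E h=T$. In this section $h$ is an arbitrary,
possibly complex, symmetric tensor and $T$ is an abbreviation for
$\E h$. All formulas are thus operator identities. We also write
\begin{equation}
 \psi_0=\cT_0h,\quad \bar\psi_0=\bar\cT_0h,\quad
 \Psi=\zeta^4\psi_4=\zeta^4\cT_4h ,
\end{equation}
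where $\cT_0h$ and $\cT_4h$ are the $lmlm$ and $n\bar mn\bar m$
components of the linearized Weyl tensor. A bar conjugates the
coefficients of an operator. A dagger denotes the adjoint for the
bilinear pairing $\langle u,v\rangle=\int dt\,dr\oint u\cdot v$.
Operators act on everything to their right.

\subsection{Contribution of the master variables}\label{master}

We first collect the known identities, in the normalization of
Ref.~\cite{WKD}, where all the operators are listed explicitly. The
Teukolsky operators $\cO_i$ and the second order operators $\cS_i$
which form their sources satisfy~\cite{Teukolsky,Wald78}
\begin{equation}\label{wald}
 \cS_i\E=\cO_i\cT_i,\qquad
 \E\cS_i^\dagger=\cT_i^\dagger\cO_i^\dagger\qquad(i=0,4).
\end{equation}
Teukolsky's master operator for spin weight $-2$ is
\begin{equation}\label{teuk}
 \cP=2\Sigma\zeta^4\cO_4\zeta^{-4}=2\Sigma\,\cO_0^\dagger
    =\cP_r+\cP_\Omega+U\partial_t ,
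\end{equation}
with
\begin{align}
 \cP_r={}&\frac{(r^2+a^2)^2\partial_t^2
   +4Mar\,\partial_t\partial_\varphi+a^2\partial_\varphi^2}{\Delta}
   -\Delta^2\partial_r\frac1\Delta\partial_r\nonumber\\
  &+\frac{4a(r-M)}{\Delta}\partial_\varphi
   +4\Big[\frac{M(r^2-a^2)}{\Delta}-r\Big]\partial_t,\nonumber\\
 U={}&-a^2\sin^2\theta\,\partial_t-4ia\cos\theta .
\end{align}
The operator $\cP_\Omega$ multiplies the spin-weighted spherical
harmonic ${}_{-2}Y_{\ell m}$ by $2\lambda\equiv(\ell-1)(\ell+2)$. Its
conjugate multiplies ${}_{2}Y_{\ell m}$ by the same number.

Next, let
\begin{align}
 L_s&=\partial_\theta+s\cot\theta-i\csc\theta\,\partial_\varphi
      -ia\sin\theta\,\partial_t,\nonumber\\
 L&=L_{-1}L_0L_1L_2 .
\end{align}
In our tetrad the Geroch-Held-Penrose derivative along $l$ is $D$. The
one along $\bar m$ is $2^{-1/2}\zeta^{p-1}L_s\zeta^{-p}$ on a scalar
of type $\{p,q\}$, with $s=(p-q)/2$. Equations (34a), (34b), (34d) and
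(34f) of Ref.~\cite{WKD} and their conjugates then give
\begin{gather}
 \cT_0\bar\cS_0^\dagger=\bar\cT_0\cS_0^\dagger=\tfrac14D^4,\qquad
 \bar\cT_0\bar\cS_0^\dagger=0,\nonumber\\
 \zeta^4\cT_4\bar\cS_0^\dagger=\bar\cT_0\cS_4^\dagger\zeta^4
   =\tfrac1{16}L .\label{cross}
\end{gather}
These relations hold without the use of any field equation. Finally,
the AAB identity~\cite{AAB,HT}, in the form of Eq.~(36) of
Ref.~\cite{WKD}, states that for every symmetric tensor $h$
\begin{equation}\label{aab}
 M\partial_th=\tfrac43\big(\cS_4^\dagger\zeta^4\psi_0
   -\cS_0^\dagger\Psi\big)+\N T-\K{\cal A}h .
\end{equation}
Here $\N$ is the second order operator given in Eq.~(37) of that
reference, and ${\cal A}$ is of third order. Both have smooth time
independent coefficients. Acting on Eq.~(\ref{aab}) with $\bar\cT_0$
and using Eq.~(\ref{cross}), we recover the sourced
Teukolsky-Starobinsky identity
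\begin{equation}\label{ts}
 4D^4\Psi=L\psi_0-12M\partial_t\bar\psi_0+12\bar\cT_0\N T .
\end{equation}

To obtain $h$ from Eq.~(\ref{aab}) one has to invert $\partial_t$. To
obtain a Hertz potential from Eq.~(\ref{cross}) one has to invert
$D^4$ or $L$. For $a\neq0$ none of these inverses is shell-local.

We therefore invert only the static part of $L$. Let $L_s^0$ be $L_s$
without its last term, and put
\begin{equation}\label{split}
 L=\Lambda+\Gamma\partial_t,\qquad
 \Lambda=L^0_{-1}L^0_0L^0_1L^0_2 .
\end{equation}
Since $L^0_{s-1}\sin\theta=\sin\theta\,L^0_s$, the binomial formula
gives
\begin{equation}\label{Gamma}
 \Gamma=\sum_{k=1}^4\binom4k(-ia\sin\theta)^k\,
   \partial_t^{k-1}L^0_{k-1}\cdots L^0_2 ,
\end{equation}
where the last product is empty for $k=4$. The $L^0_s$ are, up to
sign, the spin lowering operators of the unit sphere. Hence $\Lambda$
maps the fields of spin weight $2$ bijectively onto those of spin
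weight $-2$, and
\begin{equation}\label{Linv}
 \Li\,{}_{-2}Y_{\ell m}=\frac{{}_{2}Y_{\ell m}}{4\lambda(\lambda+1)} .
\end{equation}
This operator is shell-local. It commutes with $D$ and $\cP_r$, and
$\bar\cP_\Omega\Li=\Li\cP_\Omega$. As $\cP_r$ is real,
Eq.~(\ref{teuk}) implies
\begin{equation}\label{W}
 \bar\cP\Li=\Li\cP+W\partial_t,\qquad W\equiv\bar U\Li-\Li U .
\end{equation}

Now we subtract from $h$ the metric generated by the potential
$16\Li\Psi$,
\begin{equation}
 h'=h-16\,\bar\cS_0^\dagger\Li\Psi ,
\end{equation}
and evaluate for $h'$ the three quantities which enter the AAB
identity. From Eqs.~(\ref{cross}) and (\ref{split}),
\begin{equation}\label{e4}
 \zeta^4\cT_4h'=\Psi-L\Li\Psi=-\partial_t\Gamma\Li\Psi .
\end{equation}
From Eqs.~(\ref{cross}) and (\ref{ts}),
\begin{align}\label{e0}
 \cT_0h'&=\psi_0-4\Li D^4\Psi\nonumber\\
 &=\partial_t\Li(12M\bar\psi_0-\Gamma\psi_0)-12\Li\bar\cT_0\N T .
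\end{align}
From Eqs.~(\ref{wald}) and (\ref{W}), and the Teukolsky equation
$\cP\Psi=2\Sigma\zeta^4\cS_4T$,
\begin{align}\label{eE}
 \E h'={}&T-8\,\bar\cT_0^\dagger\Sigma^{-1}\bar\cP\Li\Psi\nonumber\\
 ={}&-8\,\partial_t\bar\cT_0^\dagger\Sigma^{-1}W\Psi\nonumber\\
 &+T-16\,\bar\cT_0^\dagger\Sigma^{-1}\Li\Sigma\zeta^4\cS_4T .
\end{align}
In all three expressions the master variables occur only under a time
derivative. Substituting them in Eq.~(\ref{aab}) for $h'$, and moving
these terms to the left, we find
\begin{equation}\label{key}
 M\partial_t\big(h-\hM\big)=XT-\K{\cal A}h' ,
\end{equation}
where
\begin{widetext}
\begin{align}
 \hM&=16\,\bar\cS_0^\dagger\Li\Psi
   +16\,\cS_4^\dagger\zeta^4\Li\bar\psi_0
   +\frac4{3M}\Big(\cS_0^\dagger\Gamma\Li\Psi
        -\cS_4^\dagger\zeta^4\Li\Gamma\psi_0\Big)
   -\frac8M\,\N\bar\cT_0^\dagger\Sigma^{-1}W\Psi ,\label{hM}\\
 X&=\N-16\,\N\bar\cT_0^\dagger\Sigma^{-1}\Li\Sigma\zeta^4\cS_4
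     -16\,\cS_4^\dagger\zeta^4\Li\bar\cT_0\N .\label{X}
\end{align}
\end{widetext}
Both operators are shell-local, and $\hM$ is at most of fifth order in
$\partial_t$ and $\partial_r$. For $a=0$ we have $\Gamma=W=0$, and
only its first two terms remain.

As a check, we compute $\bar\cT_0\hM$ in vacuum. The last term of
Eq.~(\ref{hM}) does not contribute. Indeed, Eq.~(\ref{ts}) applied to
$\bar\cS_0^\dagger\chi$ with arbitrary $\chi$ gives
$\bar\cT_0\N\bar\cT_0^\dagger\Sigma^{-1}\bar\cP=0$, so that the scalar
differential operator $\bar\cT_0\N\bar\cT_0^\dagger$ vanishes. With
Eqs.~(\ref{cross}) and (\ref{ts}), the other terms give
\begin{equation}
 (L-\Gamma\partial_t)\Li\bar\psi_0
 +\frac{\Gamma\Li L-L\Li\Gamma}{12M}\,\psi_0=\bar\psi_0 ,
\end{equation}
as they should.

Equation~(\ref{key}) does not yet prove the reconstruction formula.
For a given solution it leaves the static part of $h-\hM$
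undetermined, and $X$ has no overall factor $\partial_t$. We settle
both points after removing the gauge term.

\subsection{Separation of the gauge part}\label{gauge}

Let $K_I$ be a basis of the Killing vectors of the background. There
are two for $a\neq0$ and four for $a=0$. All of them commute with
$\partial_t$ and are tangent to the surfaces of constant $r$. A sum
over repeated $I,J$ is understood.

To a vector $\xi$ we assign the pair
$\sigma[\xi]=(\xi_\mu,F_{\mu\nu})$, with
$F_{\mu\nu}=\nabla_{[\mu}\xi_{\nu]}$. With $k=\K\xi$ and the
background Weyl tensor $C$, it obeys the equations of Killing
transport~\cite{Geroch} with a source,
\begin{align}
 \nabla_\mu\xi_\nu-F_{\mu\nu}&=\tfrac12k_{\mu\nu},\nonumber\\
 \nabla_\mu F_{\nu\rho}+C_{\nu\rho\mu}{}^\tau\xi_\tau
   &=\nabla_{[\nu}k_{\rho]\mu}.\label{transport}
\end{align}
For any pair $\sigma$, let $\sigma\cdot C$ and $\sigma\cdot\nabla C$
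denote the expressions for the Lie derivatives of $C$ and $\nabla C$
along $\xi$, with $\nabla\xi$ replaced by $F$. They are algebraic in
$\sigma$. The Lie derivatives themselves are the changes of $C$ and
$\nabla C$ under the perturbation $k$. Hence, for
$\sigma=\sigma[\xi]$, both expressions equal differential operators
acting on $k$. We combine these two relations with the angular
components ($\mu=\theta,\varphi$) of Eq.~(\ref{transport}), and write
the whole system as
\begin{equation}\label{DD}
 \DD\,\sigma[\xi]={\cal J}\K\xi .
\end{equation}
Here ${\cal J}$ is a differential operator, and $\DD$ acts within a
single sphere.

{\em On every sphere the kernel of $\DD$ is spanned by the
$\sigma[K_I]$.} To prove this, take a real solution of $\DD\sigma=0$
and a point off the axis. By the Leibniz rule, $\sigma$ annihilates
the tensors formed algebraically from $C$ and $\nabla C$. Since the
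background Weyl scalar is $-M/\zeta^3$, these include $\zeta$ and
$d\zeta$. Thus $\xi^r=a\xi^\theta=0$, and by subtracting a Killing
vector we can arrange that $\xi=0$ at the point. Then $F$ is an
infinitesimal Lorentz transformation preserving $C$, $dr$ and
$a\,d\theta$. As $C$ is of type D, $F$ is the sum of a boost in the
$(l,n)$ plane and a rotation in the $(m,\bar m)$ plane. The boost is
excluded by $dr$. For $a\neq0$ the rotation is excluded by $d\theta$,
while for $a=0$ it is removed by subtracting the Killing rotation
about the point. Now $\sigma$ vanishes at one point, and the transport
equations make it vanish on the whole sphere.

Choose smooth, time independent, positive inner products, and let
$\DD^*$ be the corresponding adjoint on the sphere. The operator
$\DD^*\DD$ is elliptic, and the dimension of its kernel is independent
of $r$. Its inverse on the orthogonal complement of the kernel is
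therefore smooth in $r$. We define $Gh$ as the vector part of
$(\DD^*\DD)^{-1}\DD^*{\cal J}h$. Then $G$ is shell-local, and
Eq.~(\ref{DD}) gives
\begin{equation}\label{GK}
 G\K\xi=\xi-p^IK_I ,
\end{equation}
where $p^I(t,r)$ are the coefficients of the projection of
$\sigma[\xi]$ on the kernel.

For one-forms $\beta^I$ on the $(t,r)$ plane we put
\begin{equation}
 (\iota\beta)_{\mu\nu}=2K_{I(\mu}\beta^I_{\nu)},\qquad
 \iota(dp)=\K(p^IK_I).
\end{equation}
The map $\iota$ is injective on each sphere. In fact $\iota\beta=0$
requires $\beta_t^IK_{I\mu}=f\nabla_\mu r$ and
$\beta_r^IK_{I\mu}=-f\nabla_\mu t$ for some function $f$. Since
$K_{Ir}=0$, we have $f=0$ and hence $\beta^I=0$. Let $\iota^{-1}$ be
the left inverse given by orthogonal projection on each sphere, and
define
\begin{equation}
 \alpha=\iota^{-1}(1-\K G),\qquad \Pi=1-\K G-\iota\alpha .
\end{equation}
Equation~(\ref{GK}) shows that $\alpha\K\xi=dp$ and $\Pi\K\xi=0$. We
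have thus obtained a shell-local decomposition
\begin{equation}\label{decomp}
 h=\Pi h+\iota\alpha h+\K Gh ,
\end{equation}
in which $\Pi h$ and $d(\alpha h)^I$ are gauge invariant.

\subsection{Contribution of the source}\label{source}

The Killing currents of the source define one-forms on the $(t,r)$
plane,
\begin{equation}
 j_I[T]=J_I^t\,dr-J_I^r\,dt,\qquad
 J_I^\mu=\oint T^{\mu\nu}K_{I\nu}\quad(\mu=t,r),
\end{equation}
which are closed when $T$ is conserved. Abbott and Deser~\cite{AD}
gave antisymmetric tensors $f_I^{\mu\nu}$, linear in $h$ and
$\nabla h$, such that $\nabla_\nu f_I^{\mu\nu}=(\E h)^{\mu\nu}K_{I\nu}$.
The charges $Q_I[h]=\oint f_I^{tr}$ are shell-local and obey
\begin{equation}\label{dQ}
 dQ_I[h]=j_I[\E h].
\end{equation}
They measure the perturbations of the mass and the angular
momentum~\cite{Merlin,vdM}. Let $\dot g^I$ be the time independent
perturbations within the Kerr family, normalized by
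$Q_I[\dot g^J]=\delta_I^J$. For them $T$, $\psi_0$, $\bar\psi_0$ and
$\psi_4$ all vanish.

The following statement shows that these charges are the only
obstruction to dividing by $\omega$. {\em If shell-local operators $P$
and $V$ satisfy $\partial_tP=V\E$, then}
\begin{equation}\label{division}
 P=N\E+c^IQ_I ,
\end{equation}
{\em where $N$ is shell-local and the $c^I$ are smooth time
independent fields.} An informal argument in the same direction was
given for the Schwarzschild case in Ref.~\cite{JT}, and a related
``Nullstellensatz'' for $\E$ appears in Ref.~\cite{HT}. Our proof
adapts Moncrief's relation between Killing vectors and the adjoint of
the linearized constraints~\cite{Moncrief75}.

We split $T$ into $T^\perp=(T^{r\mu})$ and $T^\parallel=(T^{ij})$,
where $i,j$ run over $t,\theta,\varphi$. The identity
$\nabla_\nu(\E h)^{\mu\nu}=0$ expresses $\partial_rT^\perp$ by terms
without radial derivatives. Using it repeatedly, we remove all radial
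derivatives of $T^\perp$ from $V$ without changing $V\E$. Collecting
the terms which contain $\partial_t$, we then have
\begin{equation}\label{normal}
 VT=\sum_{k\geq0}V_k(r)\,\partial_r^kT^\parallel
    +V_\perp(r)T^\perp+\partial_tNT ,
\end{equation}
where $V_k$ and $V_\perp$ act only on the sphere. This defines $N$. By
assumption, the first two terms add up to zero if $T=\E h$ with $h$
time independent.

We use the standard form of the Einstein equations relative to the
surfaces of constant $r$. The constraints $(\E h)^\perp$ contain no
second radial derivative, while
\begin{equation}\label{evol}
 (\E h)^{ij}=-\tfrac12g^{rr}(g^{ik}g^{jl}-g^{ij}g^{kl})
   \,\partial_r^2h_{kl}+\cdots ,
\end{equation}
where the omitted terms have at most one radial derivative. The matrix
acting on $\partial_r^2h_{kl}$ is invertible for $r>r_+$.

Fix a radius $r_0$, and suppose that $k$ is the largest index with
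$V_k(r_0)\neq0$. Take $h_{r\mu}=0$ and
$h_{ij}=(r-r_0)^{k+2}u_{ij}(\theta,\varphi)$. At $r_0$ we have
$T^\perp=0$ and $\partial_r^jT^\parallel=0$ for $j<k$, whereas
$\partial_r^kT^\parallel$ is arbitrary by Eq.~(\ref{evol}). This
contradicts $V_k(r_0)\neq0$. Hence all the $V_k$ vanish.

It follows that $V_\perp(r_0)$ annihilates $(\E h)^\perp$ for every
time independent $h$. For a smooth test field $w$ on the sphere, the
smooth vector $v=V_\perp(r_0)^\dagger w$ therefore satisfies
\begin{equation}\label{coker}
 \oint_{r_0}v_\mu(\E h)^{r\mu}=0
\end{equation}
for all such $h$. We extend $v$ to a time independent vector field
near $r_0$, and put $k=\K v$. The equations $k_{r\mu}=0$ can be solved
for $\partial_rv^\mu$. We may thus choose the Taylor series of the
extension so that $k_{r\mu}$ vanishes to all orders at $r_0$. With the
step function $\Theta=\Theta(r-r_0)$, we have
\begin{equation}
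 \K(\Theta v)_{\mu\nu}=\Theta k_{\mu\nu}
   +2\delta(r-r_0)\,v_{(\mu}\nabla_{\nu)}r .
\end{equation}
The left hand side is pure gauge. The last term is annihilated by $\E$
because of Eq.~(\ref{coker}) and the self-adjointness of $\E$ on time
independent fields. Hence $\E(\Theta k)=0$. By Eq.~(\ref{evol}), the
coefficient of $\delta'(r-r_0)$ in this equation gives $k_{ij}=0$ at
$r_0$, and that of $\delta(r-r_0)$ then gives $\partial_rk_{ij}=0$.
The equation $\E k=0$ makes the higher radial derivatives vanish in
turn. So $k$ vanishes to all orders at $r_0$, and Eq.~(\ref{DD}) gives
$\DD\sigma[v]=0$ there. By Sec.~\ref{gauge}, $v$ coincides on the
sphere with a Killing vector.

Since $w$ was arbitrary, $V_\perp T^\perp$ depends only on the fluxes
$J_I^r$. We may write $V_\perp T^\perp=-c^IJ_I^r$, and the $c^I$ are
seen to be smooth by inserting smooth tensors with unit fluxes.
Equation~(\ref{dQ}) gives $J_I^r=-\partial_tQ_I$, so that
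Eq.~(\ref{normal}) becomes $\partial_tP=\partial_t(N\E+c^IQ_I)$. This
is an equation between shell-local operators, from which $\partial_t$
can be cancelled. This proves Eq.~(\ref{division}).

We now return to Eq.~(\ref{key}). Let $B$ be any shell-local operator
which is gauge invariant, $B\K=0$. Then
$\partial_tB(h-\hM)=M^{-1}BX\E h$ for all $h$, and
Eq.~(\ref{division}) yields
\begin{equation}\label{Bh}
 B\big(h-\hM\big)=N_BT+c^IQ_I[h].
\end{equation}
Putting $h=\dot g^I$ identifies $c^I=B\dot g^I$. Moreover,
$B(Q_I\dot g^I)$ differs from $Q_IB\dot g^I$ only by terms with
derivatives of $Q_I$, and these are shell-local in $T$ by
Eq.~(\ref{dQ}). Therefore, for
\begin{equation}
 h_*=h-\hM-Q_I[h]\,\dot g^I ,
\end{equation}
the quantity $Bh_*$ is a shell-local operator acting on $T$ alone. We
apply this to the two gauge invariants in Eq.~(\ref{decomp}), and
denote the resulting operators by
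\begin{equation}
 \Pi h_*=\hT T,\qquad d(\alpha h_*)^I=(n^IT)\,dt\wedge dr .
\end{equation}
With $\beta=\alpha h_*$ and $\xi=Gh_*$, Eq.~(\ref{decomp}) for $h_*$
is our main result.

{\em Every perturbation $h$ on ${\cal U}\times S^2$, with $\E h=T$,
satisfies}
\begin{equation}\label{result}
 h=\hM+\hT T+Q_I\dot g^I+\iota\beta+\K\xi ,
\end{equation}
{\em where $\hM$ is given by Eq.~(\ref{hM}),}
\begin{equation}\label{quad}
 dQ_I=j_I[T],\qquad d\beta^I=(n^IT)\,dt\wedge dr ,
\end{equation}
{\em and $\hT$ and $n^I$ are shell-local operators. In particular, if
$T=0$ on ${\cal U}\times S^2$, then $h$ equals $\hM$ up to a gauge
transformation and a constant shift of the Kerr parameters.}

The last sentence follows because $\beta^I$ is then exact. For the
same reason, different solutions $\beta^I$ of Eq.~(\ref{quad}) give
gauge equivalent metrics. For real $h$ one may take the real part of
each term. The operators $\hT$ and $n^I$ are obtained in finitely many
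steps, by bringing $\Pi X$ and $d\alpha X$ to the form (\ref{normal})
and reading off $N$.

Being an identity between shell-local operators, Eq.~(\ref{result})
also holds for distributions. For a point particle, $\hT T$ and $n^IT$
are finite sums of derivatives of $\delta(r-r_p(t))$. The quadratures
(\ref{quad}) are then elementary. For instance, $Q_I$ is constant on
either side of $r_p(t)$, with a jump proportional to the energy or the
angular momentum of the particle.

One may ask whether a single Weyl scalar would suffice. This is
impossible already for $a=0$, because of the algebraically special
modes~\cite{CN,Wald73}. Take a real solution
$\Phi=e^{\kappa t}R(r)\,{}_{-2}Y_{\ell0}$ of $\cP\Phi=0$, and the
vacuum perturbation $h=2\,{\rm Re}\,\cS_0^\dagger\Phi$. On such
solutions $\zeta^4\cT_4\cS_0^\dagger\Phi=-\frac34M\partial_t\Phi$, by
Eq.~(34c) of Ref.~\cite{WKD}. Together with Eq.~(\ref{cross}) this
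gives
\begin{equation}
 \Psi=\tfrac14[\lambda(\lambda+1)-3M\kappa]\Phi,\qquad
 \psi_0=\tfrac14D^4\Phi .
\end{equation}
Choose $\kappa=\lambda(\lambda+1)/(3M)$, and the solution $R$ which
grows exponentially at large $r$. Then $\psi_4=0$. However,
$\psi_0\neq0$, since the kernel of $D^4$ consists of cubic polynomials
times $e^{\kappa(t-r^*)}$, with $r^*$ the tortoise coordinate. Thus no
formula of the type (\ref{result}) can involve only $\psi_4$ and its
conjugate. Time reversal gives the same conclusion for $\psi_0$. This
frequency is the zero of the Starobinsky constant which was met in the
denominator in Ref.~\cite{JT}.

\section{Hertz potentials as master variables}\label{hertz}

In Eq.~(\ref{result}), $\psi_0$ and $\psi_4$ must belong to the same
metric perturbation. This holds for the retarded solutions when the
support of the source is compact towards the past, since a retarded
$h$ then exists in the Lorenz gauge and the retarded solution of each
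Teukolsky equation is unique. Two arbitrary solutions, on the other
hand, need not obey Eq.~(\ref{ts}). Here we derive a second scheme, in
which the two master variables are independent. We use Wald's method
of adjoint operators~\cite{Wald78}.

Let us write Eq.~(\ref{hM}) as
$\hM=R_0\psi_0+\tilde R_0\bar\psi_0+R_4\psi_4$, that is,
\begin{align}
 R_0&=-\frac4{3M}\cS_4^\dagger\zeta^4\Li\Gamma,\qquad
 \tilde R_0=16\,\cS_4^\dagger\zeta^4\Li,\nonumber\\
 R_4&=\Big[\Big(16\,\bar\cS_0^\dagger
   +\frac4{3M}\cS_0^\dagger\Gamma\Big)\Li
   -\frac8M\N\bar\cT_0^\dagger\Sigma^{-1}W\Big]\zeta^4 .
\end{align}
Now $T$ is any real conserved tensor, and no solution is assumed to be
known. We first remove its charges. Choose functions $q_I(t,r)$ with
$dq_I=j_I[T]$, and set
\begin{equation}\label{Tprime}
 T'=T-\E(q_I\dot g^I),\qquad q_I'=q_I-Q_I[q_J\dot g^J].
\end{equation}
The undifferentiated $q_I$ drop out of both expressions, since
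$\E\dot g^I=0$ and $Q_I[\dot g^J]=\delta_I^J$. Hence $T'$ and $q'_I$
are shell-local in $T$. The tensor $T'$ is conserved, and
Eq.~(\ref{dQ}) gives $j_I[T']=dq_I'$.

We pair $T'$ with Eq.~(\ref{result}) for an arbitrary test field $h$
of compact support. The quantities $\xi$, $\beta$ and $Q_I$ are
shell-local in $h$, so they also have compact support. The gauge term
drops out by conservation. The definitions of $\iota$ and $j_I$, and
an integration by parts, give
\begin{equation}
 \langle T',\iota\beta\rangle=2\int\beta^I\wedge dq'_I
  =2\int q'_I\,(n^I\E h)\,dt\,dr .
\end{equation}
To treat the term with $Q_I$, we introduce one-forms $\gamma^I$ on the
$(t,r)$ plane by
\begin{equation}\label{gamma}
 d\gamma^I=\frac12\Big(\oint T'^{\mu\nu}\dot g^I_{\mu\nu}\Big)
   \,dt\wedge dr .
\end{equation}
Then, in the same way,
\begin{equation}
 \langle T',Q_I\dot g^I\rangle=2\int\gamma^I\wedge dQ_I[h]
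  =\langle\iota\gamma,\E h\rangle .
\end{equation}
Since $h$ is arbitrary and $\E$ is self-adjoint, we conclude that
\begin{align}\label{adjoint}
 T'={}&\cT_0^\dagger R_0^\dagger T'
   +\bar\cT_0^\dagger\tilde R_0^\dagger T'
   +\cT_4^\dagger R_4^\dagger T'\nonumber\\
   &+\E\big(\hat h^{(T)\dagger}T'+2n^{I\dagger}q_I'+\iota\gamma\big).
\end{align}
We take the real part, and use the second of Eqs.~(\ref{wald}) for the
terms in the first line. The outcome is the following.

{\em Let $\Phi_0$ and $\Phi_4$ be any solutions of the Teukolsky
equations}
\begin{equation}\label{hertzeq}
 \cO_0^\dagger\Phi_0=R_0^\dagger T'
   +\overline{\tilde R_0^\dagger T'},\qquad
 \cO_4^\dagger\Phi_4=R_4^\dagger T' .
\end{equation}
{\em Then}
\begin{equation}\label{hertzmetric}
 h={\rm Re}\big(\cS_0^\dagger\Phi_0+\cS_4^\dagger\Phi_4\big)
   +x+q_I\dot g^I+\iota\gamma
\end{equation}
{\em solves $\E h=T$, where
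$x={\rm Re}(\hat h^{(T)\dagger}T'+2n^{I\dagger}q'_I)$. The sources in
Eq.~(\ref{hertzeq}), the corrector $x$ and $d\gamma^I$ are all
shell-local in $T$.}

Equation~(\ref{hertzmetric}) has the same structure as the
decomposition of Green, Hollands and Zimmerman~\cite{GHZ}. Their
corrector, and the source of their single potential, in general extend
from the matter along null rays. With two potentials, both are
confined to the spheres which meet the matter. Off these spheres
$\iota\gamma$ is locally pure gauge, and the metric is the sum of an
ingoing and an outgoing radiation gauge perturbation and a shift of
the Kerr parameters. The sources in Eq.~(\ref{hertzeq}) are explicit,
and no inversion from the Weyl scalars to the potentials is needed.

\section{Discussion}\label{discussion}

We have shown that the locality in $t$ and $r$ found in Ref.~\cite{JT}
does not depend on spherical symmetry. On the Kerr background the
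metric is given by Eq.~(\ref{result}) in terms of the two Weyl
scalars, or by Eq.~(\ref{hertzmetric}) in terms of two Hertz
potentials. Compared with the AAB scheme~\cite{AAB,WKD}, the time
integral has disappeared and the static modes are covered by the same
formula. Compared with the transport schemes~\cite{GHZ,HT,LY,LLY}, no
field is integrated along null rays, and so no data for such
integrations have to be fixed. No Starobinsky constant is inverted, so
that the formulas also hold at the algebraically special frequencies.
For $a=0$ a reconstruction from both Weyl scalars, in the
Regge-Wheeler gauge, was given earlier by Lousto~\cite{Lousto}. For
general $a$, our result may be viewed as a constructive and sourced
counterpart of Wald's theorem~\cite{Wald73} that the Weyl scalars
determine a regular vacuum perturbation up to gauge and the Kerr
parameters.

Two features may be useful in self-force calculations. First, $\hM$
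involves no spheroidal harmonics. In a basis of spin-weighted
spherical harmonics $\Li$ is diagonal, and $\Gamma$ and $W$ couple
only a few neighboring values of $\ell$. The formula can therefore be
applied directly to the output of a time domain evolution. Second,
Eq.~(\ref{result}) holds for arbitrary $h$. It applies in particular
to the field left after subtracting a truncated singular field, with
$T$ replaced by the effective source.

There are also limitations. The metric off the source spheres and the
sources of the master equations are explicit. The terms on those
spheres, $\hT$, $n^I$ and $x$, are defined by a finite procedure which
includes an elliptic problem on each sphere, and we have not reduced
them to closed form. As in the Regge-Wheeler gauge, the metric of a
point particle is in general singular across the sphere $r=r_p(t)$,
and we have not studied its behavior at the horizon or at infinity.
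For second order calculations one would like to pass to a more regular
gauge. The transformation to the Lorenz gauge in Ref.~\cite{WKD} again
determines only $\partial_th$. Whether the factor $\omega$ can be
cancelled there too remains an open question.

\end{document}
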